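\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_2}

\title{Hamiltonicity in squares of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the square of every countable 2-connected graph has a Hamilton circle. This confirms a conjecture of Georgakopoulos, who had extended Fleischner's theorem from finite to locally finite graphs.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The \emph{square} $G^2$ of a graph $G$ is obtained by joining every two vertices at distance at most two. Fleischner's theorem~\cite{F} says that the square of a finite 2-connected graph has a Hamilton cycle. Thomassen~\cite{T} showed that the square of a one-ended locally finite 2-connected graph has a spanning double ray. A graph with three ends cannot have such a double ray, so in general one asks, following Diestel, for a circle that may pass through ends; see~\cite{DS}.

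Georgakopoulos~\cite{G} found such a circle in the square of every locally finite 2-connected graph, and conjectured that countability suffices. Later work on squares, such as~\cite{H}, concerns locally finite graphs, and to our knowledge the conjecture has remained open. In this paper we prove it.

Let us make the statement precise. An \emph{end} of a graph $H$ is a class of rays no two of which can be separated by finitely many vertices. For an end $\omega$ and a finite vertex set $S$, let $H(S,\omega)$ be the component of $H-S$ that contains tails of the rays in $\omega$. The Hausdorff space $|H|$ consists of the 1-complex $H$ and its ends. A basic neighbourhood of $\omega$ is formed by some $H(S,\omega)$, the ends with rays in it, and half-open segments of the edges that leave it. A \emph{Hamilton circle} of $H$ is a homeomorphic image of $S^1$ in $|H|$ that contains all vertices.

\begin{mainresult}\label{thm:main}
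Let $G$ be a countably infinite 2-connected graph and $r$ a vertex of $G$. Then $G^2$ has a Hamilton circle whose two edges at $r$ are edges of $G$.
\end{mainresult}

Countability is necessary, since a circle contains only countably many edges. If there is just one end, we obtain a purely combinatorial statement that extends Thomassen's.

\begin{mainresult}\label{thm:ray}
If $G$ is a countable 2-connected graph and $G^2$ has exactly one end, then $G^2$ has a spanning double ray.
\end{mainresult}

For finite $G$ one can argue as follows. Assign to each vertex $v$ two \emph{hubs} in its closed neighbourhood, and regard $v$ as an edge between them. If the resulting multigraph is connected and all its degrees are even, an Euler tour lists the vertices of $G$ in the order of a Hamilton cycle of $G^2$. Such hubs can be found by a search that cuts $G$ into paths. Paths are used in a similar way in the short proofs of Fleischner's theorem by \v{R}\'iha~\cite{R} and Georgakopoulos~\cite{G2}. The plan of passing through an Euler tour that visits every end once is from~\cite{G}.

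Our passage to the limit resembles Melcher's approach to infinite tournaments~\cite{M}. He notes that a limit of finite spanning paths may visit an end repeatedly. He avoids this by letting a depth-first search tree organise compatible traversals of finite quotients, and then taking their inverse limit. We explore the graph by a tree-like search, make the remaining choices by compactness, and, like him, obtain the circle as an inverse limit.

The new difficulty comes from vertices of infinite degree. The neighbours of such a vertex form a clique in $G^2$, and so define an end. Infinitely many such cliques, and many rays of $G$, may define the same end, and the circle must then move between them infinitely often. Our main device is to ask less of the multigraph of hubs than is done in~\cite{G}. Two hubs close to an end need not be joined by a finite path close to that end. It is enough that they are the two odd vertices of a suitable infinite edge set. This is a linear condition, and it can be enforced by parity.

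Section~\ref{sec:pre} collects some tools. In Section~\ref{sec:circle} we show that four properties of the hubs yield a Hamilton circle. We construct the hubs in Section~\ref{sec:search}, and prove the two theorems in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\noindent Our terminology is that of~\cite{D}. From now on $G$ and $r$ are as in Theorem~\ref{thm:main}, and we fix an enumeration of $V=V(G)$.

A \emph{region} is a set $P\subseteq V$ whose \emph{cut}, the set of edges of $G$ leaving $P$, is finite. Two vertices are \emph{equivalent} if no region contains just one of them. For distinct vertices this means that infinitely many edge-disjoint paths join them. A subset of $V$ is \emph{clopen} if it differs from a region in finitely many vertices. The regions and the clopen sets form countable Boolean algebras.

\begin{lemma}\label{lem:clopen}
For finite $S\subseteq V$, every component of $G^2-S$ is clopen. Every clopen set is separated from its complement in $G^2$ by finitely many vertices.
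\end{lemma}

\begin{proof}
The $G$-neighbours outside $S$ of a vertex in $S$ form a clique in $G^2$. So if we add to a component of $G^2-S$ its $G$-neighbours in $S$, the cut of the resulting set has only edges inside $S$. Conversely, every edge of $G^2$ that leaves a region has an endvertex on an edge of its cut.
\end{proof}

We use two standard facts. The star--comb lemma~\cite[Chapter~8]{D} says that, for every infinite vertex set $U$ in a connected graph, there is either a ray with infinitely many disjoint paths to $U$, or a vertex with infinitely many paths to $U$ that are otherwise disjoint. Secondly, if a component of $H-S$ is chosen for every finite $S$, and these decrease as $S$ increases, then they are the components $H(S,\omega)$ for some end $\omega$~\cite{DK}.

Let $C$ be a connected subgraph of $G$ and $\tau$ an end of $C$. A vertex, in $C$ or not, \emph{dominates} $\tau$ if it has a neighbour in $C(S,\tau)$ for every finite $S$. Any two vertices that dominate $\tau$ are equivalent. For $a\notin C$ we write $C+a$ for $C$ together with $a$ and its edges to $C$.

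\begin{lemma}\label{lem:steer}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $c,z$ be distinct vertices of a 2-connected graph. For every vertex $s\ne c$ there is a path from $c$ through $z$ to $s$. Every end contains a ray from $c$ through $z$.
\item Let $a\notin C$ have a neighbour in $C$, and let $U\subseteq V(C)$ be finite. Then $C+a$ contains a path $Q$ starting at $a$ such that $C(Q,\tau)$ avoids $U$ and contains a neighbour of the last vertex of $Q$.
\item If, moreover, no vertex of $C$ dominates $\tau$ and $a$ has a neighbour in $C(U,\tau)$, then $Q-a$ can be chosen in $C(U,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a cycle through $c$ and $z$. There is a path to $s$, or a ray in the given end, that meets the cycle only in its first vertex $w\neq c$. Precede it by an arc of the cycle from $c$ through $z$ to $w$.

(ii) By induction we may assume $U=\{u\}$. All rays in $\tau$ that start at $a$ pass through the same blocks of $C+a$. Let $z=u$ if $u$ lies in one of these blocks, and otherwise let $z$ be the vertex of their union that separates $u$ from it. As $C$ is connected, $z\ne a$. By (i), one of these rays contains $z$. Let $Q$ be its initial segment up to $z$.

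(iii) Some finite set $U'$ disjoint from $U$ meets every ray in $\tau$ that starts in $U$. Apply (ii) in $C(U,\tau)$ to the vertices of $U'$ that lie there.
\end{proof}

\section{Hub systems and Hamilton circles}\label{sec:circle}

\noindent A \emph{hub system} assigns to every $v\in V$ two \emph{hubs}, not necessarily distinct, each equal or adjacent to $v$ in $G$. Two vertices with a common hub are adjacent in $G^2$. The hubs of a set are the hubs of its elements. A non-empty clopen set is \emph{linked} if it cannot be split into two non-empty clopen sets without a common hub. We shall need the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item For every region $P$, the number of vertices with exactly one hub in $P$ is even.
\item Every vertex of infinite degree is a hub of infinitely many vertices.
\item $V$ is linked.
\end{enumerate}

A \emph{vector} is a finite formal sum of vertices over $\F$. Its \emph{weight} on a set is the sum in $\F$ of its coefficients there. Assume (H1), and let $m(v,h)$ count how often $h$ is a hub of $v$. If $J$ differs finitely from the region $P$, define a vector $\partial J$ by
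\[
\partial J(h)=\sum_{v\in V}\big(1_J(v)+1_P(h)\big)\,m(v,h)\in\F .
\]
Only finitely many pairs $(v,h)$ contribute. Two choices of $P$ differ only in vertices $h$ of finite degree, and for these $\sum_v m(v,h)$ is even by (H1). So $\partial J$ is well defined. It is additive under symmetric differences, and $\partial\{v\}$ is the sum of the hubs of $v$. By (H1), every $\partial J$ has even weight. If (H2) holds, $\partial J$ is supported on hubs of $J$. Our last property is this:
\begin{enumerate}[label=(H\arabic*),start=4]
\item For any two hubs $x,y$ of a linked set $Y$ there is a clopen $J\subseteq Y$ with $\partial J=x+y$.
\end{enumerate}

For the rest of this section assume (H1)--(H4). A clopen set shares only finitely many hubs with its complement. By (H3) it therefore splits into finitely many linked sets without common hubs, its \emph{components}.

A \emph{piece from $x$ to $y$} is a linked set $Y$ with hubs $x,y$, possibly equal, such that $\partial Y=x+y$. A \emph{chain} in $Y$ is a partition of $Y$ into pieces $Y_1,\dots,Y_k$, where $Y_i$ goes from $x_{i-1}$ to $x_i$, and $x_0=x$, $x_k=y$.

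\begin{lemma}\label{lem:chain}
Every piece $Y$ has a chain that refines any given finite partition of $Y$ into clopen sets, and whose first and last pieces are singletons.
\end{lemma}

\begin{proof}
First, every linked set $L$ can be partitioned into pieces. If $\partial L$ has at most two terms, $L$ is a piece. Otherwise apply (H4) to two of its terms. One component of the resulting set $J$ is a piece between them. Remove it, and apply induction on the number of terms to the components of the rest.

Secondly, a piece $L$ from $x$ to $y$ can be \emph{subdivided} at any other hub $h$ of $L$. Choose a linked $J\subseteq L$ with $\partial J=x+h$. One component $L'$ of $L\setminus J$ satisfies $\partial L'=h+y$. All the others share a hub with $J$. So $L\setminus L'$ is a piece from $x$ to $h$, and $L'$ is one from $h$ to $y$.

Now let $Y$ go from $x$ to $y$. Refine the given partition so that two vertices of $Y$ with hub $x$, or the only such vertex, are singletons. Partition the components of its classes into pieces. For every two of these pieces that share a hub, subdivide both at one such hub. The resulting pieces are the edges of a finite connected multigraph, which has an Euler trail from $x$ to $y$. A bridge of this multigraph must separate $x$ from $y$, so at most one edge at $x$ is a bridge. As the trail may start with any edge at $x$ that is not a bridge, we can let it start with a singleton. Finally, apply the same argument to its last piece in the reverse direction.
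\end{proof}

\begin{theorem}\label{thm:circle}
If $G$ has a hub system with {\rm(H1)--(H4)}, then $G^2$ has a Hamilton circle in which every vertex has two neighbours, and neighbours have a common hub.
\end{theorem}

\begin{proof}
Enumerate the clopen sets, and start with the piece $V$. In step $n$, replace every piece that is not a singleton by a chain as in Lemma~\ref{lem:chain}, whose pieces are not split by the $n$th clopen set. This gives cyclically ordered finite partitions of $V$, each refining the previous one. Every piece has a first and a last vertex. The last vertex of a piece shares a hub with the first vertex of the next, so the two are adjacent in $G^2$.

Represent the pieces of step $n$ by disjoint closed arcs of $S^1$ of length at most $1/n$, in the given cyclic order and nested in the arcs of the previous step. Singletons are represented by points, and the first and last vertex of a piece by the endpoints of its arc. Map the points that represent vertices to these vertices, and every gap between consecutive arcs onto the corresponding edge of $G^2$.

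Any remaining point lies in the interiors of the arcs of a nested sequence of pieces. By Lemma~\ref{lem:clopen}, for each finite $S$ these pieces eventually lie in one component of $G^2-S$. They thus define an end, to which we map the point. The map is continuous there, since the arc of a piece is mapped into the closure of the subgraph that the piece induces. It is clearly continuous elsewhere. Distinct nested sequences contain disjoint clopen sets, and so define distinct ends by Lemma~\ref{lem:clopen}. Hence our map is an embedding of $S^1$, and its image contains every vertex.
\end{proof}

\section{Constructing a hub system}\label{sec:search}

\noindent Both hubs of $r$ will be $r$. The other vertices will be partitioned into \emph{spare vertices}, whose hubs we name explicitly, and ears. An \emph{ear} is a finite path $v_1\dots v_k$ with a \emph{root} $v_0$. This is either a neighbour of $v_1$ outside the ear or, for a \emph{rootless} ear, $v_1$ itself. One hub of $v_i$ will be $v_{i-1}$. The other will be $v_i$ or, if $i<k$, possibly $v_{i+1}$.

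\begin{lemma}\label{lem:ear}
For every vector $f$ of even weight on an ear, the hubs of its vertices can be chosen so as to sum to $v_0+v_1+f$. However they are chosen, a colouring under which the two hubs of each $v_i$ agree is constant on $v_0,\dots,v_k$.
\end{lemma}

\begin{proof}
Changing the second hub of $v_i$ adds $v_i+v_{i+1}$ to the sum, and these vectors span all vectors of even weight on the ear. The second claim follows by downward induction on $i$.
\end{proof}

\subsection*{Modules and tasks}
At any time of our search finitely many vertices are \emph{used}, starting with $r$, and finitely many edges at used vertices are \emph{deleted}. A \emph{module} is a component of the graph on the unused vertices. Its \emph{attachments} are the used vertices joined to it by undeleted edges. An attachment is \emph{heavy} if there are infinitely many such edges. A module without heavy attachments is \emph{bounded}; it is a region. Modules are explored independently, so `used' and `deleted' refer only to the steps that led to the module at hand. Every module $D$ will satisfy
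\begin{enumerate}
\item[(V)] for all $z\in D$, every component of $D-z$ is adjacent to an attachment.
\end{enumerate}
This holds for $G-r$ by 2-connectedness, and is inherited when vertices are used. It needs checking only when edges are deleted.

An unused vertex is \emph{soft} if it is equivalent to a used one. It is then equivalent to a heavy attachment of its module, and we pick one of these as its \emph{partner}. An ear is \emph{soft} if its last vertex is soft when the ear is created.

Let $R$ be a set of attachments of $D$, none of them heavy. An \emph{$R$-gadget} is a pair $(z,\Gamma)$, where $z\in D$ and $\Gamma$ is a component of $D-z$ adjacent to no attachment outside $R$. It is \emph{minimal} if there is no $R$-gadget $(z',\Gamma')$ with $\Gamma'\cup\{z'\}\subseteq\Gamma$. If $R$-gadgets exist, then so do minimal ones: minimise first the number of $\Gamma$--$R$ edges, and then the length of a shortest $z$--$R$ path through $\Gamma$.

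Each module $D$ is given a \emph{task} of one of five kinds.
\begin{itemize}[leftmargin=*]
\item A \emph{plain} task specifies an attachment, the \emph{anchor}.
\item A \emph{test} specifies a bipartition of the attachments into non-empty sets of \emph{red} and \emph{blue} ones.
\item An \emph{odd} task does the same, for a bounded module.
\item A \emph{flex} task specifies an anchor, a value $p\in\F$, and a bipartition $(A,B)$ of the attachments such that none in $B$ is heavy. An ear ends at a vertex $a\in A$ and may be prolonged into $D$.
\item A \emph{tail} specifies a value $p\in\F$, an end $\tau$ of $D$, and an ear with root $c$ that ends at an attachment $a$ and may be prolonged. Each attachment lies on this ear or dominates $\tau$; these form the sets $A$ and $B$, and $c\in B$. No vertex of $D$ dominates $\tau$. No ray in $\tau$ that starts at $c$, and otherwise lies in $D$ and on the ear, contains another vertex equivalent to $c$. The task also carries a cyclic list of all bipartitions of $B$.
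\end{itemize}
Carrying out a task uses a finite subset of $D$, its \emph{unit}, and gives tasks to the remaining modules in $D$, its \emph{children}. A module is \emph{open} until it has a task. We begin with the plain task for $G-r$. Throughout, $t$ denotes the least vertex of the module whose task is being carried out.

\subsection*{Four operations}
The first operation cuts off heavy attachments. Given an open module $K$ and a finite edge set $F$, call the components of the unused part of $K-F$ \emph{cells}.

\begin{lemma}\label{lem:clear}
For every $u\in K$ one can add finitely many ears inside the cell of $u$ so that afterwards $u$ is used, or its cell sends only finitely many edges to used vertices. Each new ear is rooted at a vertex with infinitely many edges to the current cell. Either it is soft, with its root as partner, or it is the ear of a tail that contains neither $t$ nor an endvertex of an edge in $F$.
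\end{lemma}

\begin{proof}
Ignore the edges in $F$. Suppose a used vertex $c$ sends infinitely many edges to the cell $C$ of $u$. As $C$ is connected, $c$ lies in just one block $H$ of $C+c$. Let $z=u$ if $u\in H$, and otherwise let $z$ be the vertex of $H$ that separates $u$ from $H$.

If $H-c$ has a vertex equivalent to $c$, Lemma~\ref{lem:steer}(i) gives a soft ear in $H$ that is rooted at $c$ and contains $z$. Otherwise the star--comb lemma yields a ray in $H-c$ whose end $\tau$ in $C$ is dominated by $c$. No vertex of $C$ dominates $\tau$, since it would lie in $H$ and be equivalent to $c$. By Lemma~\ref{lem:steer}(i), take a ray in $\tau$ from $c$ through $z$, and begin an ear with its segment up to $z$. For each used vertex that does not dominate $\tau$ choose a finite set $S$ witnessing this. By Lemma~\ref{lem:steer}(ii), prolong the ear until the component containing $\tau$ avoids these sets, $t$, and the endvertices of $F$. This component is a module, and we make it a tail. It has the required properties, because all rays in $\tau$ that start at $c$ lie in $H$.

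In both cases the ear lies in $H$ and contains $z$. If $u$ is still unused, its new cell has lost the neighbour $c$ and gained only the neighbour $z$. Repeat with $z$ in place of $c$ for as long as $z$ sends infinitely many edges to the cell. This stops, since the successive vertices $z$ get closer to $u$. Then treat the other original neighbours of the cell in turn.
\end{proof}

\emph{Clearing $F$} means applying Lemma~\ref{lem:clear} to every endvertex $u\in K$ of an edge in $F$. Afterwards every module in $K$ containing such an endvertex is bounded. If $F$ includes the cut of a region, then each new ear lies on one side of this cut, together with its root and the attachments of its tail.

\emph{Enclosing} applies to a finite connected set $W\subseteq K$ without soft vertices. Choose a region that contains $W$ but no used vertex, and clear its cut. No ear enters this region, and afterwards the module containing $W$ is bounded.

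\emph{Shortening} applies to a \emph{segment}: a path with used endvertices and a non-empty interior in an open module. Suppose it has at least two inner vertices, one of them soft. Then some proper initial or final part of its interior is a soft ear rooted at an endvertex. Add this ear and keep the remaining segment. By repeating this, any finite set of segments with disjoint interiors can be made \emph{short}: each interior is a single soft vertex or has no soft vertex.

\emph{Launching $v$ from $x$} applies to a vertex $v$ of a bounded open module $K$ that is adjacent to an attachment $x$. If $K\ne\{v\}$, make $v$ an ear with root $x$, and give one component of $K-v$ a flex task with $A=\{v\}$; its set $B$ is non-empty by (V). If $K=\{v\}$, make $v$ spare. Its hubs are $x$ and another attachment, or $x$ twice if there is no other.

\subsection*{Carrying out the tasks}
For plain and flex tasks we first fix a shortest path from the anchor to $t$ through $D$, the \emph{guide}.

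\medskip\noindent\textbf{Tests.} Shorten a segment from a red to a blue attachment. If a single soft vertex remains, make it spare, with the ends of the segment as hubs. Otherwise enclose the interior and give its module an odd task. Here every new ear counts as red or blue like its root.

\medskip\noindent\textbf{Plain tasks.} There are three steps.

\emph{Step 1.} Partition $V$ into finitely many regions so that two heavy attachments lie in the same one if and only if they are equivalent. Let $F$ consist of the cuts of these regions and the edges from $D$ to attachments that are not heavy. Clear $F$, and apply Lemma~\ref{lem:clear} to $t$ as well. The finitely many modules that contain $t$ or an endvertex of $F$ are now bounded. We leave them untouched in Step~2.

\emph{Step 2.} Treat in turn each pair $x,y$ of attachments joined by infinitely many edge-disjoint paths through $D$. A \emph{labelling} maps the vertices used before this turn to $\F$; it is extended to later ears by giving each the label of its root. Call it \emph{viable} if it is constant on the attachments of every tail created so far in this unit, and does not induce the bipartition of any odd task created so far in this unit.

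Suppose that, perhaps after some shortening, there is a segment without soft inner vertices whose ends differ under a viable labelling. Enclose its interior and give its module the odd task with the bipartition induced by this labelling. This reduces the number of viable labellings, so eventually it is no longer possible.

Now choose an $x$--$y$ path through $D$ that has no edge between used vertices and enters no odd module and none of the modules left untouched. This excludes only finitely many edges. The used vertices divide the path into segments and subpaths through tails. Make all these segments short. Under every viable labelling, the two ends of a subpath through a tail agree, and so do those of a segment without soft inner vertices. In each remaining segment make the inner vertex spare, with the ends of the segment as hubs.

\emph{Step 3.} If $t$ is unused, launch from the last used vertex of the guide its successor on the guide.

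\medskip\noindent\textbf{Flex tasks.} There are three cases.
\begin{enumerate}[label=(F\arabic*)]
\item There is a $B$-gadget. Choose a minimal one, $(z,\Gamma)$. Prolong the ear from $a$ to $z$ in $D-\Gamma$, and give $\Gamma$ a flex task with $A=\{z\}$. This child will not be in case (F1).
\item There is no $B$-gadget and $p=0$. Delete all $D$--$B$ edges and prolong the ear to $t$.
\item There is no $B$-gadget and $p=1$. Delete all $D$--$B$ edges but one, $yb$ with $b\in B$. If the anchor is in $B$, let this be the first edge of the guide. If $y$ is soft, make it a soft ear with root $b$. Otherwise enclose $\{y\}$, \emph{mark} its module, and launch $y$ from $b$.
\end{enumerate}
The deletions respect (V), as there is no $B$-gadget.

\medskip\noindent\textbf{Odd tasks.} We mark $D$, and distinguish two cases.
\begin{enumerate}[label=(O\arabic*)]
\item For one of the colours there is no gadget, or all edges from attachments of that colour end at the same vertex. Delete all edges from attachments of that colour but one, $xy$. This respects (V). Launch $y$ from $x$.
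\item Otherwise choose a minimal red gadget $(z,\Gamma)$ and a minimal blue gadget $(z',\Gamma')$. Make a $z$--$z'$ path in $D-\Gamma-\Gamma'$ a rootless ear. Give $\Gamma$ and $\Gamma'$ flex tasks with $A=\{z\}$ and $A=\{z'\}$, so that the ear may be prolonged at both ends.
\end{enumerate}
For (O2) we have to check that $z\notin\Gamma'$. Suppose $z\in\Gamma'$. If $z'\notin\Gamma$, then $\Gamma\subseteq\Gamma'$ is adjacent to no attachment, contrary to (V). If $z'\in\Gamma$, any component of $D-z'$ other than $\Gamma'$ would be a red gadget inside $\Gamma$. So $\Gamma'=D-z'$, and we are in case (O1). Similarly $z'\notin\Gamma$, and then $\Gamma\cap\Gamma'=\emptyset$ by (V).

\medskip\noindent\textbf{Tails.} If $|B|>1$, consider the first bipartition on the list. Call the side containing $c$ red, as well as the ear, and the other side blue. In both cases below we shall \emph{renew} the tail outside one or two given regions disjoint from $B$. To do so, let $U$ consist of $t$ and the endvertices of their cuts. By Lemma~\ref{lem:steer}(iii), add a new ear with root $c$ outside these regions such that the module containing $\tau$ avoids $U$. Make this module a tail, with the same $\tau$ and $B$ and with the list rotated by one place.

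\emph{Case 1: $|B|=1$, or a blue vertex has a neighbour $y\in D$ such that $a$ has a neighbour in $D(\{y\},\tau)$.} In the latter event, prolong the ear by Lemma~\ref{lem:steer}(iii) with $U=\{y\}$. The module containing $y$ then has red and blue attachments and does not contain $\tau$. Give it the corresponding test.

In either event, let $v$ be the first vertex of a ray in $\tau$ that continues the ear. Choose a region $Z$ that contains the ear and $v$ but avoids $B$, and renew the tail outside $Z$. In the module of $v$, apply Lemma~\ref{lem:clear} to the cut of $Z$ and to its endvertices outside $Z$. Give the module that then contains $v$ a flex task, where $A$ consists of its attachments on the old ear. It has further attachments, and none of these is heavy.

\emph{Case 2: every neighbour in $D$ of a blue vertex separates $a$ from $\tau$.} Let $R$ be a ray in $\tau$ that continues the ear. It contains all these infinitely many neighbours, and each vertex of $D$ is separated from $\tau$ by all but finitely many of them. Some region contains the ear and avoids $B$, and hence avoids a tail of $R$. So we can choose a neighbour $y$ of a blue vertex $x$, so late on $R$ that the ear has no neighbour in $D(\{y\},\tau)$, and neither $y$ nor its neighbours $y^-,y^+$ on $R$ are soft.

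Choose a connected region $P$ that contains $y^-,y,y^+$ but no used vertex. Prolong the ear along $R$ until just before it first meets $P$. Choose a region $Z$ that contains the ear and avoids $B\cup P$. Renew the tail outside $Z$ and $P$.

The module containing $P$ now has finitely many edges to blue vertices. Delete them all except $xy$. This respects (V), since from any neighbour of a blue vertex in this module we can follow $R$ in both directions to an ear. Clear the cuts of $P$ and $Z$ in this module. Let $N$ be the bounded module that then contains $P$, and mark it. Count new ears as red, like their roots; then all attachments of $N$ other than $x$ are red.

Make $y$ an ear with root $x$. Give the component of $N-y$ containing $y^+$ a flex task with $A=\{y\}$. Give the component in which $R$ first meets $P$ a flex task that prolongs the old ear, where $A$ consists of its attachments in $Z$. These two components are distinct, because $y$ separates $a$ from $\tau$. The first has no attachment in $Z$: the old ear has no neighbour in $D(\{y\},\tau)$, and the new ears in $Z$ are connected to the old ear without passing through $y$.

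\medskip\noindent\textbf{The remaining modules.} At the end of every unit, group the open modules by their sets of attachments into \emph{families}. In each infinite family give each possible test to infinitely many members not containing $t$. All other open modules get plain tasks. Only finitely many children lie outside infinite families.

If a plain or flex task has a plain or flex child containing $t$, the anchor of this child is the last used vertex of the guide. In all other cases the anchor is the attachment used most recently, where the vertices of an ear count as used in their order along it.

\subsection*{Fixing the parities}
We have not yet chosen the values $p$ of the children. Make all other choices by some fixed rule. The tasks that can arise then form a countable tree, which we enumerate with parents before their children. A \emph{run} selects the value $p$ for every flex task and tail that it reaches.

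\begin{lemma}\label{lem:exhaust}
In every run, all ears are finite and every vertex is used.
\end{lemma}

\begin{proof}
An ear is prolonged by at most one tail and, at each of its ends, by at most two flex tasks.

Suppose some vertex is never used, and let $t$ be the least such vertex. From some task on, it is the least vertex of its module. It is then kept out of new tails, out of the tests given to families, and out of the odd tasks created by plain ones. After a few more generations, all tasks containing $t$ are therefore plain or flex.

The length of their guides never increases. It drops in every plain task, and in (F3) if the anchor is in $B$. Case (F2) would use $t$, and (F1) is not followed by (F1). If (F3) keeps an anchor in $A$ for a flex child, then this anchor lies in the set $B$ of the child. So the length drops infinitely often, which is absurd.
\end{proof}

\begin{lemma}\label{lem:parity}
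There is a run, with hubs on its ears as described above, such that {\rm(H1)} holds and, for every odd task, $\partial D$ is supported on the attachments and has odd weight on the red ones.
\end{lemma}

\begin{proof}
Fix $n$, and carry out only tasks among the first $n$; the other tasks that we reach are \emph{pending}. Consider the following \emph{contributions}, all of even weight:
\begin{itemize}[leftmargin=*]
\item the vector $v_0+v_1$ of each ear, and the sum of the hubs of each spare vertex;
\item optionally, for each soft ear or soft spare vertex, the sum of its last vertex and the partner of this vertex;
\item a vector of our choice on the attachments of each pending task, which is zero for plain tasks and tests.
\end{itemize}
An ear or spare vertex is \emph{balanced} if the sum of all contributions has weight zero on it. The \emph{output} of a task is the sum of its contributions and those of its descendants, restricted to its attachments; weight on vertices that prolong its ear is counted at $a$.

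We claim that the choices for each task can be made so that the ears and spare vertices created by it or its descendants are balanced, and its output meets the following demand: weight $p$ on $B$ for flex tasks and tails, and weight $1$ on the red attachments for odd tasks. The output then has even weight, so $p$ is also its weight on $A$.

The claim is trivial for pending tasks, and we apply induction upwards. In every unit we first treat the children that have no value $p$. A new ear or soft spare vertex can then be \emph{corrected}, that is, made balanced. We do this by its optional contribution, or by choosing $p$ for the child that prolongs it. This changes other weights only at vertices used earlier. Spare vertices that come from launching carry no weight.

For plain tasks, tests, (F3) and (O1), correct everything in reverse order of creation. In (F3) and (O1) the one remaining edge meets the demand. In (F2) there is nothing to do, and in (F1) the value $p$ of $\Gamma$ meets the demand. In (O2) choose $p$ for $\Gamma$ to meet the demand, and then for $\Gamma'$ to balance the rootless ear.

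For a tail, first choose the value of the flex child at the old ear so that the total weight on this ear and the new ears in $Z$ is $p$. Then correct the new ears in reverse order of creation. No correction moves weight between these ears and the rest, so in the end the old ear has weight $p$. This proves the claim.

Apply the claim to the first task, and choose hubs on the ears built so far by Lemma~\ref{lem:ear}. Then the hubs of the used vertices, the optional contributions and the vectors of the pending tasks sum to zero. By compactness there is a sequence of values of $n$ along which every value $p$ is eventually constant. This defines a run. By Lemma~\ref{lem:exhaust} we may assume that the hubs of every vertex are eventually constant too.

Let $P$ be a region. For large $n$ in our sequence, the endvertices of its cut are used and have their final hubs. Each pending module then lies on one side of the cut together with its attachments, and so does each optional contribution. Taking the weight on $P$ gives (H1).

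Similarly, let $D$ have an odd task. As $D$ is a region, the partners of its soft vertices lie in $D$. For large $n$, no pending module in $D$ has an attachment outside $D$. The output of $D$ is then $\partial D$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\noindent Fix a run and a hub system as in Lemma~\ref{lem:parity}. It remains to verify (H2)--(H4), which we do by duality.

A \emph{colouring} is a map $\chi\colon V\to\F$, extended linearly to vectors. The \emph{relations} are the equations $\chi(\partial J)=0$, where $J$ is a singleton or a marked module. The relation for $\{v\}$ says that the hubs of $v$ have the same colour. By Lemma~\ref{lem:exhaust}, each vertex lies in only finitely many marked modules.

For the next two lemmas let $\chi$ satisfy all but finitely many relations. Call a task \emph{good} if all relations for subsets of its module hold, as well as those for the vertices of the ear it may prolong. All but finitely many tasks are good, and descendants of good tasks are good. By Lemma~\ref{lem:ear}, the ears of a good task have the colours of their roots. In particular, the set $A$ of a flex task with a good parent is monochromatic.

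\begin{lemma}\label{lem:equiv}
\begin{enumerate}[label={\rm(\roman*)}]
\item $\chi$ does not induce the bipartition of any good test or good odd task.
\item The attachments of a good tail, or of an infinite family, all have the same colour.
\item Equivalent vertices have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an odd task this follows from Lemma~\ref{lem:parity} and the relation for its module. A test either creates a spare vertex with a red and a blue hub, or has an odd child whose bipartition extends its own.

(ii) For a family this follows from (i), since almost all its tests are good. For a tail, each bipartition of $B$ is considered by the tail itself or by one of its successive renewals. In Case~1 it is excluded by (i). In Case~2 the only blue term of $\partial N$ is $x$; all others are red attachments of $N$ or lie on the old ear. As $\partial N$ has even weight, the relation for $N$ excludes the bipartition. So $B$ is monochromatic, and the ear has the colour of $c\in B$.

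(iii) First consider a good plain task and a pair $x,y$ treated in its Step~2. By (i) and (ii), $\chi$ defines a viable labelling. So the two ends of each part of the chosen $x$--$y$ path have the same colour, and $\chi(x)=\chi(y)$.

Now suppose that two equivalent vertices have different colours. Choose a finite set of tasks, closed under taking parents, that uses both vertices and includes all tasks that are not good and their children outside infinite families. Consider the modules left after carrying out these tasks. Of infinitely many edge-disjoint paths between our two vertices, almost all pass through one of these modules between attachments of different colours. By (ii), such a module is not in an infinite family. Hence one of them, $D$ say, has two attachments of different colours that are joined by infinitely many edge-disjoint paths through $D$. Both are heavy, and $D$ and its parent are good.

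So the task of $D$ is not odd. It is not plain, as we have just seen, and it is not a tail, by (ii). It is not a test, since its parent would be a tail and (ii) applies again. And it is not a flex task, since both attachments would lie in $A$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:region}
There is a region $P$ such that every vertex of infinite degree has colour $1$ if and only if it lies in $P$, and all but finitely many vertices $v$ have hubs of colour $1$ if and only if $v\in P$. If $\chi$ satisfies all relations, then all hubs have the same colour.
\end{lemma}

\begin{proof}
Call a task \emph{uniform of colour $\gamma$} if $\gamma$ is the colour of its heavy attachments and also of
\begin{itemize}[leftmargin=*]
\item its anchor, if it is plain;
\item its anchor and all of $A$, if it is a flex task;
\item all its attachments, otherwise.
\end{itemize}
Consider a good uniform task of colour $\gamma$. We claim that its descendants are uniform of colour $\gamma$, and that all hubs of vertices in its module have colour $\gamma$. So do the vertices of infinite degree in its module.

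Suppose first that the task is not in case (O2). Each new ear is rooted at an attachment known to have colour $\gamma$, or at an earlier vertex of the unit, with the exception of $y$ in (F3). If this $y$ is soft, it has the colour of its partner by Lemma~\ref{lem:equiv}(iii). If not, the relation for the marked module gives $\chi(b)=\gamma$, since $b$ is a hub of just one of its vertices and its other attachments have colour $\gamma$. Soft spare vertices have the colour of their partners. Every spare vertex has a hub of colour $\gamma$, and those that come from launching have finite degree. Thus the claim holds for the unit. The children are uniform of colour $\gamma$; for the odd children of a plain task this is because Step~1 has removed all edges to attachments that are not heavy from the modules considered in Step~2.

In case (O2), the rootless ear has some colour $\gamma'$, and all children are uniform of colour $\gamma'$. By Lemma~\ref{lem:parity}, some vertex $v\in D$ has an attachment $h$ of $D$ as a hub. Consider the descendants of $D$ that contain $v$. Each has $h$ as an attachment, and $h$ sends only finitely many edges to $D$. So none of them is a tail, a test or an odd task. Applying the previous paragraph to these finitely many tasks, we find that the hubs of $v$ have colour $\gamma'$. Hence $\gamma'=\gamma$, and the claim follows by induction on the generations.

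If all relations hold, then the first task is good and uniform, and the last assertion of the lemma follows.

In general, good tails and members of infinite families are uniform by Lemma~\ref{lem:equiv}(ii). Every child of a good plain task is uniform: either its attachments are equivalent heavy attachments of the parent and vertices that inherit their colour, or it is bounded, or it arises from the launch in Step~3. The flex child launched in (F3) is uniform too, provided that its parent and grandparent are good. Any five successive generations contain a task of one of these kinds. Indeed, in their absence a test can only be followed by an odd task, an odd task by a flex task, and a flex task by at most one more. Since uniformity is inherited, only finitely many tasks fail to be good and uniform.

Carry out these tasks and their ancestors. Let $P$ consist of the used vertices of colour $1$ and the remaining modules that are uniform of colour $1$. An edge leaving $P$ joins two used vertices, or has been deleted, or joins a module outside the infinite families to an attachment that is not heavy. There are only finitely many such edges, so $P$ is a region. By the claim it is as required.
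\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To (H2): suppose that $x$ has infinite degree but is a hub of only finitely many vertices. The colouring that gives colour $1$ to $x$ alone satisfies all but finitely many relations. The region provided by Lemma~\ref{lem:region} is then finite and contains $x$. This is impossible, as its cut would be infinite.

To (H3): suppose that $V$ splits into non-empty clopen sets $Y_0,Y_1$ without a common hub. Give colour $1$ precisely to the hubs of $Y_1$. For every clopen $J$, the value $\chi(\partial J)$ is the weight of $\partial(J\cap Y_1)$, which is zero. So all relations hold, and all hubs have the same colour by Lemma~\ref{lem:region}, a contradiction.

To (H4): let $Y$ be linked. The vectors $\partial J$ with $J\subseteq Y$ clopen form a vector space. It therefore suffices to show that every colouring $\psi$ of the hubs of $Y$ that vanishes on this space is constant. Let $Q$ be a region that differs finitely from $Y$. Let $\chi$ agree with $\psi$ on the hubs of $Y$ in $Q$, and be $0$ elsewhere.

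Only finitely many singletons and marked modules $J$ contain a vertex of $Y\triangle Q$ or an endvertex of the cut of $Q$. Every other one either lies in $Y$ and has its hubs in $Q$, or has no hub in $Q$. In both cases $\chi(\partial J)=0$. By Lemma~\ref{lem:region}, the set $Y_1$ of vertices in $Y$ whose hubs have colour $1$ under $\psi$ is clopen. Since $\psi$ gives the two hubs of each vertex in $Y$ the same colour, $Y_1$ and $Y\setminus Y_1$ have no common hub. As $Y$ is linked, one of them is empty, and $\psi$ is constant.

Theorem~\ref{thm:circle} now yields a Hamilton circle of $G^2$. The two neighbours of $r$ on it share a hub with $r$. This hub is $r$ itself, so they are adjacent to $r$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
By Theorem~\ref{thm:main}, $G^2$ has a Hamilton circle. It is compact and contains infinitely many vertices, so it contains the unique end of $G^2$. Removing this end leaves a connected subgraph of $G^2$ that contains every vertex and in which every vertex has degree two. This is a spanning double ray.
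\end{proof}

\end{document}
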